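# Ergodic measures for the infinite unitary groups over a finite field: Thoma parameters with parity marks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenca and Olshanski reduced the classification of ergodic coadjoint-invariant measures of the infinite unitary groups over a finite field to finding the extreme rays of a cone of Hall–Littlewood-positive functionals. We show that every extreme ray has a Thoma parameter and a sequence of discrete marks, and that all marked parameters occur. These data determine the ray, by an explicit formula, on a dense $G_\delta$ set of Thoma parameters and for all finite or exponentially decaying parameters without Plancherel part. For every extreme ray we prove a law of large numbers for the Jordan type. The Haar measure turns out not to be ergodic.

## 1. Introduction

### 1.1. The problem and what was known

Let $q$ be an odd prime power, $t=1/q$ and $\tau=-t$. Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the algebra of symmetric functions, and put $\tilde Q_\lambda=(-1)^{n(\lambda)}Q_\lambda(\cdot\,;\tau)$, where $Q_\lambda$ is the Hall–Littlewood function.

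A linear functional $\psi$ on $\Lambda$ is *positive* if all $\psi(\tilde Q_\lambda)\ge0$. It has *parity* $e\in\mathbb Z/2$ if it vanishes in degrees $\not\equiv e$. Let $\Psi_e$ be the cone of positive functionals of parity $e$ with $\psi(p_2f)=\psi(f)$ for all $f$. Put $o_0=\varnothing$ and $o_1=(1)$, and call $\psi$ *normalized* if $\psi(\tilde Q_{o_e})=1$.

Cuenca and Olshanski [CO1] showed that classifying the ergodic coadjoint-invariant Radon measures of $\mathrm U(2\infty,\mathbb F_{q^2})$ and $\mathrm U(2\infty+1,\mathbb F_{q^2})$ amounts to finding the extreme rays of $\Psi_0$ and $\Psi_1$. This is Problem 1.4 of [CO3].

For $\mathrm{GL}(\infty,\mathbb F_q)$, the extreme rays are indexed by Thoma parameters, by Matveev's proof of Kerov's conjecture [Mat]. The parameters are the row and column frequencies of the Jordan type. This was proved by Bufetov and Petrov [BP] when there is no Plancherel part, and by Gorin [Go] in general. Gorin asks whether his ideas adapt to the unitary case.

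In the unitary case the known results are constructions:

- examples, including analogues of the Plancherel measure [CO1];
- an analogue of Kerov's mixing construction [CO2, CO3];
- embeddings of the general linear cone into $\Psi_0$ and $\Psi_1$ [CO3].

To my knowledge, no parametrization of the extreme rays had been proposed.

### 1.2. Results

A *Thoma parameter* is a triple $\omega=(\alpha,\beta,\gamma)$, where $\alpha$ and $\beta$ are nonincreasing, nonnegative, summable sequences and $\gamma\ge0$. It defines a homomorphism $\varphi_\omega:\Lambda\to\mathbb R$ by

$$\varphi_\omega(p_k)=\sum_i\alpha_i^k+\frac{(-1)^{k-1}}{1-t^{2k}}\sum_j\beta_j^k+\gamma\,\delta_{k,1}.$$

Its *mass* is $|\omega|=\varphi_\omega(p_1)$. Let $C_e(\omega)$ be the cone of positive functionals of parity $e$ such that $\psi(p_{2k}f)=\varphi_\omega(p_k)\psi(f)$ for all $k$ and $f$.

A *block* of $\omega$ is a maximal group of equal nonzero $\alpha_i$, or of equal nonzero $\beta_j$. A *marking* $\mathbf d$ assigns

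- to each block of odd size a mark $0$ or $1$;
- to each block of even size a mark $0$, $1$ or $*$.

Blocks marked $*$ are *neutral* and the others are *charged*. We call $(\omega,\mathbf d)$ *sparse* if

$$\gamma=0\qquad\text{and}\qquad\liminf_{s\to0}\ \sum_a\min(a/s,\ s/a)<\infty,\tag{1.1}$$

where $a$ runs over the values of the charged blocks.

**Theorem A.** For each parity $e$, each $\omega$ of mass $1$ and each marking $\mathbf d$, there is a closed face $C_e(\omega,\mathbf d)\subset C_e(\omega)$ of $\Psi_e$, defined in (5.1), with the following properties.

1. Every extreme ray of $\Psi_e$ lies in exactly one of these faces, and each face contains an extreme ray.
2. If $(\omega,\mathbf d)$ is sparse, the face is a single ray. It is constructed explicitly in §§5.2–5.3.
3. Up to linear isomorphism, the face is unchanged if we delete all neutral blocks, or delete finitely many blocks and adjust $e$. If only finitely many blocks are charged, it is isomorphic to some $C_{e'}(0,0,\gamma)$ and contains an explicit extreme ray. In particular, the embeddings of [CO3] send extreme rays to extreme rays.

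Every marking of $\omega$ is sparse if $\gamma=0$ and $\alpha_i,\beta_i=O(\theta^i)$ for some $\theta<1$. The same holds for all $\omega$ in a dense $G_\delta$ subset of the Thoma simplex (§5.4). **Over these parameters, the extreme rays are in bijection with the markings.**

For example, if $\gamma=0$ and $\omega$ has $u$ odd blocks and $v$ even blocks, there are exactly $2^u3^v$ extreme rays of each parity. If the only nonzero parameters are $\alpha_i=x_i^2$ with $x_1>\dots>x_r>0$, and $d_1+\dots+d_r\equiv e$, then the ray is spanned, up to sign, by

$$f\longmapsto\sum_{\sigma\in\{\pm1\}^r}\ \prod_i\sigma_i^{d_i}\prod_{i<j}\frac{\sigma_ix_i-t\sigma_jx_j}{\sigma_ix_i+\sigma_jx_j}\;f(\sigma_1x_1,\dots,\sigma_rx_r).\tag{1.2}$$

A normalized $\psi\in\Psi_e$ defines a random growing sequence of diagrams $\lambda^{(n)}$ of size $2n+e$ (see §6). These are the Jordan types of the central submatrices of the corresponding random infinite matrix.

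**Theorem B.** Let $\psi$ be any normalized extreme element of $\Psi_e$, and let $(\omega,\mathbf d)$ be its marked parameter. Almost surely, for all $i$ and $j$,

$$\frac{\lambda^{(n)}_i}{2n}\to\alpha_i,\qquad\frac{(\lambda^{(n)})'_j}{2n}\to\frac{\beta_j}{1-t^2}.$$

If $\beta=0$ and the nonzero $\alpha_i$ are distinct, then for each $i$ with $\alpha_i>0$, almost surely $\lambda_i^{(n)}\equiv d_i\pmod2$ for all large $n$.

**Corollary C.** The Haar measure is not ergodic, in contrast with the general linear case. It is a mixture of the ergodic measures with $\alpha_i=(1-t^2)t^{2i-2}$ and $\mathbf d\in\{0,1\}^{\mathbb N}$. The mixing measure on $\{0,1\}^{\mathbb N}$ has full support.

**What is not proved.** I do not know whether the non-sparse faces, for instance $C_e(0,0,1)$, are single rays. This is the part of the problem that remains open.

**Method.** We remove the largest Thoma parameter, in the spirit of the pole removal of [ASW, Mat]. Extreme functionals are not multiplicative here, and a parameter can be put back in several ways; this produces the marks. Uniqueness for infinite sequences follows from a Doeblin minorization. Formula (1.2) is of the kind found by Hironaka [Hi] for spherical functions on $p$-adic Hermitian matrices of fixed size.

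## 2. Preliminaries

### 2.1. Quoted results

Let $\pi$ be the endomorphism $p_k\mapsto p_{2k}$ of $\Lambda$. Write $p_1^n=\sum_\mu\dim(\mu)P_\mu(\cdot\,;t^2)$, where all $\dim(\mu)>0$.

- **(Q1)** (Shen–Van Peski [SV1, SV2]; see [CO3, Theorem 3.6].) The product $\pi(P_\mu(\cdot\,;t^2))\tilde Q_\nu$ is a nonnegative combination of the $\tilde Q_\lambda$.
- **(Q2)** ([Mat, Theorem 1.4].) The homomorphisms $\Lambda\to\mathbb R$ that are nonnegative on all $P_\mu(\cdot\,;t^2)$ are exactly the $\varphi_\omega$.
- **(Q3)** ([CO3, Proposition 2.3 and Corollary 3.4].) Every element of $\Psi_e$ is an integral of normalized extreme elements against a finite measure.
- **(Q4)** ([Go, Theorem 1.1]; used only for Theorem B.) Let $|\omega|=1$ and $\varepsilon>0$, and let $\mu\vdash n$ have law $\dim(\mu)\varphi_\omega(P_\mu(\cdot\,;t^2))$. Outside an event of exponentially small probability, all $|\mu_i/n-\alpha_i|$ and $|\mu'_j/n-\beta_j/(1-t^2)|$ are at most $\varepsilon$.

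The identity $(1-t^2)p_2=2Q_{(2)}-Q_{(1)}^2$ and the Pieri rule give the edge weights of the branching graph of [CO1]:

$$(1-t^2)p_2\tilde Q_\mu=\sum_{j\ge0}(1-\tau^{m_j})\Big[(1-\tau^{m_j-1})\,\tilde Q_{\mathsf v_j\mu}+(1-t)\,t^{m_{j+1}}\,\tilde Q_{\mathsf h_j\mu}\Big].\tag{2.1}$$

Here $m_j$ is the multiplicity of $j$ in $\mu$, and $m_0=\infty$. The edge $\mathsf v_j$ adds two boxes to column $j+1$. The edge $\mathsf h_j$ adds one box to each of the columns $j+1$ and $j+2$.

Every diagram of parity $e$ can be reached from $o_e$ along edges [CO3, Proposition 3.3]. This has three consequences.

- A nonzero element of $C_e(\omega)$ is nonzero at $o_e$.
- The normalized elements with $|\omega|\le M$ are relatively compact for pointwise convergence.
- $C_e(0)$ is the ray spanned by the normalized functional $\delta_e$ that vanishes on $\tilde Q_\lambda$ for $\lambda\ne o_e$.

The dilation $\psi^{[r]}(f)=r^{\deg f}\psi(f)$ maps $C_e(\omega)$ onto $C_e(r^2\omega)$.

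**Lemma 2.1.** (a) A nonzero positive functional of parity $e$ that is an eigenfunctional for multiplication by every $p_{2k}$ lies in some $C_e(\omega)$.

(b) Every extreme ray of $\Psi_e$ lies in some $C_e(\omega)$ with $|\omega|=1$. Each such $C_e(\omega)$ is a face of $\Psi_e$.

*Proof.* (a) We have $\psi(\pi(g)f)=\varphi(g)\psi(f)$ for a homomorphism $\varphi$. By (Q1) it is nonnegative on the $P_\mu(\cdot\,;t^2)$, so (Q2) applies.

(b) This is the argument of the Vershik–Kerov ring theorem. By (Q1), the functionals $\psi_\mu(f)=\psi(\pi(P_\mu(\cdot\,;t^2))f)$ lie in $\Psi_e$, and $\psi=\sum_{\mu\vdash n}\dim(\mu)\psi_\mu$. If $\psi$ is extreme, each $\psi_\mu$ is a multiple of $\psi$, and (a) applies.

Now suppose $\psi\in C_e(\omega)$ is an integral of normalized extreme elements with parameters $\omega'$. Evaluating on $(p_{2k}-\varphi_\omega(p_k))^2\tilde Q_{o_e}$ gives $\varphi_{\omega'}=\varphi_\omega$ almost everywhere. Together with (Q3), this shows that $C_e(\omega)$ is a face. ∎

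### 2.2. The row and column models

We treat the $\alpha_i$ and the $\beta_j$ by one argument, using two families of Macdonald functions $P_\lambda$, $Q_\lambda=b_\lambda P_\lambda$ [Mac, III.5, VI.6–7].

| | Row model | Column model |
|---|---|---|
| Macdonald parameters | $(0,\tau)$ | $(\tau,0)$ |
| $\theta_k$ | $1-\tau^k$ | $(1-\tau^k)^{-1}$ |
| sign $s(\lambda)$ | $(-1)^{n(\lambda)}$ | $(-1)^{\sum_{i<j}\lambda_i\lambda_j}$ |
| $b_\lambda$ | $\prod_{j\ge1}(\tau;\tau)_{m_j(\lambda)}$ | $\prod_i(\tau;\tau)^{-1}_{\lambda_i-\lambda_{i+1}}$ |
| $P_{\lambda/\kappa}(1)$ for a horizontal strip | $\prod_{j\ge1:\ m_j(\kappa)=m_j(\lambda)+1}(1-\tau^{m_j(\kappa)})$ | $\prod_i\binom{\lambda_i-\lambda_{i+1}}{\lambda_i-\kappa_i}_\tau$ |
| $\Pi(z)=\exp\sum_k\theta_kz^k/k$ | $(1+tz)/(1-z)$ | $1/(z;\tau)_\infty$ |
| parameters of the model | $\alpha_i$ | $\beta_j$ |

The numbers $(\tau;\tau)_m$ lie between two positive constants.

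Let $\iota$ be the automorphism $p_k\mapsto(-1)^{k-1}p_k/(1-\tau^k)$. For homogeneous $f$ put $\Omega f=(-1)^{\binom{\deg f}2}\iota f$. Macdonald duality [Mac, VI (5.1)] gives

$$\Omega\tilde Q_\lambda=b^{\rm row}_\lambda\,s^{\rm col}(\lambda')\,Q^{\rm col}_{\lambda'},\qquad\Omega(p_{2k}f)=\frac{(-1)^{k-1}}{1-t^{2k}}\,p_{2k}\,\Omega f.$$

When working in the column model we replace $\psi$ by $\psi\circ\Omega^{-1}$. In either model write $\psi(\lambda)=s(\lambda)\psi(Q_\lambda)$. Positivity then means $\psi(\lambda)\ge0$. The pairing

$$(\psi,\chi)=\sum_\lambda\psi(\lambda)\chi(\lambda)/b_\lambda$$

is the same in both models.

Until the end of §4 we work in either model, unless one is specified. Let $a(\omega)$ be the largest parameter of the model. Let $\omega\pm[a]$ denote $\omega$ with one parameter $a$ of the model inserted or deleted. Inserting $a$ adds $a^k$ to the eigenvalue of $p_{2k}$.

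Write $f[X\oplus y]$ and $f[X\ominus y]$ for the substitutions $p_k\mapsto p_k\pm y^k$. Put $G(z)=\sum_ng_nz^n=\exp\sum_k\theta_kp_kz^k/k$. The Pieri and branching rules are

$$G(z)Q_\kappa=\sum_\lambda P_{\lambda/\kappa}(z)Q_\lambda,\qquad Q_\lambda[X\oplus y]=\sum_\kappa Q_{\lambda/\kappa}(y)Q_\kappa,\tag{2.2}$$

where $Q_{\lambda/\kappa}=(b_\lambda/b_\kappa)P_{\lambda/\kappa}$.

Define $u_n$ by $G(z)G(-z)=\sum_nu_nz^{2n}$. Multiplication by $u_n$ corresponds to multiplication by $\pi(Q_{(n)}(\cdot\,;t^2))$ in the row model, and by $\pi(P_{(1^n)}(\cdot\,;t^2))$ in the column model. So (Q1) applies to it.

Its eigenvalue $c_n$ on $C_e(\omega)$ has generating function $\Phi_\omega(w)=\sum_nc_nw^n$. In the row and column models respectively, this is

$$e^{(1-t^2)\gamma w}\prod_i\frac{1-t^2\alpha_iw}{1-\alpha_iw}\prod_j(1+\beta_jw),\qquad e^{\gamma w}\prod_i(1+\alpha_iw)\prod_j\frac1{(\beta_jw;t^2)_\infty}.\tag{2.3}$$

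The negative zeros of these two functions show that $\varphi_\omega$ determines $\omega$.

### 2.3. Long rows

Write $(m,\nu)$ for the diagram with first row $m$ followed by the rows of $\nu$. Let $b_\infty=\lim_{z\to1}(1-z)\Pi(z)$. For fixed $\kappa$ and $\nu$, the table gives

$$P_{(m,\nu)/\kappa}(1)=Q_{\kappa/\nu}(1)+O(t^m),\qquad b_{(m,\nu)}\to b_\infty b_\nu.\tag{2.4}$$

In the row model the error term is zero once $m>\kappa_1$. For $m\ge j\ge l>\kappa_1$, the table also gives

$$P_{(m,l,\nu)/(j,\kappa)}(1)=P_{(m,l)/(j)}(1)\,P_{(l,\nu)/\kappa}(1).\tag{2.5}$$

Following Jing [Ji], put $H(z)f=\sum_mz^mH_mf=G(z)f[X\ominus z^{-1}]$.

**Lemma 2.2.** As $m\to\infty$, the difference $Q_{(m,\nu)}-H_mQ_\nu$ is a combination, with coefficients $o(1)$, of the elements $g_{m+|\nu|-|\kappa|}Q_\kappa$ with $\kappa\subset\nu$. The same holds with the elements $Q_{(m+|\nu|-|\kappa|,\kappa)}$.

*Proof.* By (2.2) and (2.4), as $D\to\infty$,

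$$g_{D-|\kappa|}Q_\kappa=\sum_{\mu\subset\kappa}\big(Q_{\kappa/\mu}(1)+o(1)\big)Q_{(D-|\mu|,\mu)}.$$

On the finite set of subdiagrams of $\nu$, the limiting matrix is the unitriangular matrix of $f\mapsto f[X\oplus1]$. Its inverse is the matrix of $f\mapsto f[X\ominus1]$. Inverting gives both claims. ∎

## 3. Positive operators

### 3.1. Three kernels

Define

$$U(\lambda,\rho)=s(\lambda)s(\rho)P_{\rho/\lambda}(1,-1),\qquad N(\lambda,\nu)=s(\lambda)s(\nu)Q_{\lambda/\nu}(1,-1)=\frac{b_\lambda}{b_\nu}U(\nu,\lambda),$$

$$T(\lambda,\nu)=\epsilon\,s(\lambda)s(\nu)\sum_\kappa Q_{\lambda/\kappa}(1)P_{\nu/\kappa}(-1).$$

Here $\epsilon=s(m,\nu)/s(\nu)$ for any large $m\equiv|\lambda|-|\nu|\pmod 2$. It equals $(-1)^{|\nu|}$ in the row model and $(-1)^{m|\nu|}$ in the column model, so it depends only on the parities of $|\lambda|$ and $|\nu|$.

The kernel $U$ is the matrix of multiplication by the $u_n$. Hence $U,N\ge0$ by (Q1), and for $\psi\in C_e(\omega)$,

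$$c_n\psi(\lambda)=\sum_{|\rho|=|\lambda|+2n}U(\lambda,\rho)\psi(\rho).\tag{3.1}$$

Only diagrams $\rho=(m,l,\nu)$ with $\nu\subset\lambda$ contribute to this sum.

**Lemma 3.1.** Fix $\lambda$ and $\nu$.

(a) As $m\to\infty$ with $m\equiv|\lambda|-|\nu|$, we have $U(\lambda,(m,\nu))\to2\Pi(-1)T(\lambda,\nu)$. Since $\Pi(-1)>0$, it follows that $T\ge0$.

(b) Uniformly in $m\ge l>\lambda_1$,
$$U(\lambda,(m,l,\nu))=U(\varnothing,(m,l))\,N(\lambda,\nu)+O(t^l).$$

*Proof.* (a) Substitute $X\oplus1\oplus(-1)$ in $H(z)Q_\nu$. The result is

$$\Pi(z)\Pi(-z)\,G(z)\,Q_\nu[X\oplus1\oplus(-1)\ominus z^{-1}].$$

Its $Q_\lambda$-coefficient is $\Pi(z)\Pi(-z)$ times a Laurent polynomial. In $0<|z|<1/t$ its only possible poles are simple poles at $\pm1$. They contribute equally to the coefficient of $z^m$ when $m\equiv|\lambda|-|\nu|$.

The error terms of Lemma 2.2 contribute $o(1)$, because $\Pi(z)\Pi(-z)$ has bounded coefficients. Therefore

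$$Q_{(m,\nu)/\lambda}(1,-1)\to2b_\infty\Pi(-1)\sum_\kappa P_{\lambda/\kappa}(1)Q_{\nu/\kappa}(-1).$$

Multiplying by $s(\lambda)s(m,\nu)b_\lambda/b_{(m,\nu)}$ gives (a).

(b) By the branching rule and (2.5),

$$P_{(m,l,\nu)/\lambda}(1,-1)=\sum_{\kappa\subset\lambda}P_{(l,\nu)/\kappa}(1)\sum_{j=l}^mP_{(m,l)/(j)}(1)\,P_{(j,\kappa)/\lambda}(-1).$$

By (2.4), the last factor is $(-1)^jQ_{\lambda/\kappa}(-1)+O(t^j)$. So the inner sum is $P_{(m,l)}(1,-1)Q_{\lambda/\kappa}(-1)+O(t^l)$.

The numbers $P_{(m,l)}(1,-1)=\pm P_{(m-l)}(1,-1)$ are bounded, by (a). Using (2.4) again, the whole sum is $P_{(m,l)}(1,-1)Q_{\lambda/\nu}(1,-1)+O(t^l)$. Now take absolute values. ∎

We record three further facts:

$$\frac{T(\lambda,\nu)}{b_\lambda}=\frac{T(\nu,\lambda)}{b_\nu},\qquad T(\nu,(m,\nu))=1,\qquad T(o_e,o_{e'})>0.\tag{3.2}$$

The first holds up to sign by definition, and so holds exactly because $T\ge0$. In the second, only $\kappa=\nu$ contributes. In the third, the only case not covered by the first two is $T(o_1,o_1)=|1-\theta_1|$, which is positive because $t>0$.

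### 3.2. Growth estimates

**Lemma 3.2.** Let $\psi\in C_e(\omega)$, and let $\rho$ be obtained from $\lambda$ by adding $2n$ boxes to one row. Then $\psi(\rho)\le Cc_n\psi(\lambda)$, where $C$ depends only on $t$.

*Proof.* Consider the functional sending $f$ of degree $2n$ to the coefficient of $Q_\rho$ in $fQ_\lambda$. The elementary symmetric functions add vertical strips, so this functional vanishes on the ideal generated by those of degree at least $2$. It is therefore proportional to the one-variable evaluation $f\mapsto f(1)$.

Comparing $f=u_n$ with $f=g_{2n}$ gives $U(\lambda,\rho)=P_{\rho/\lambda}(1)\,u_n(1)/b_{(2n)}$. For $n\ge1$, $u_n(1)$ equals $1-t^2$ or $1/(t^2;t^2)_n$, according to the model. The product $P_{\rho/\lambda}(1)$ has at most one nontrivial factor. So $U(\lambda,\rho)$ is bounded below by a positive constant, and (3.1) gives the claim. ∎

Suppose $\lambda$ has at most $\ell$ rows. Shortening its rows by even amounts, from the bottom up, reduces it to a diagram of bounded size. By Lemma 3.2 and (2.3), a normalized $\psi$ satisfies

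$$\psi(\lambda)\le C\,x^{|\lambda|}\qquad\text{if }x^2>a'\ge a(\omega)\text{ and }|\omega|\le M,\tag{3.3}$$

where $C$ depends only on $\ell,x,a',M$.

If $a(\omega)=1$ with multiplicity $k$, then $c_n\sim An^{k-1}$ with $A>0$. In the same way, for fixed $\nu$,

$$\psi(m,\nu)=O(m^{k-1}),\qquad\psi(m,l,\nu)=O\big((ml)^{k-1}\big)\quad(l\ge1).\tag{3.4}$$

The next estimate controls all diagrams at once.

**Lemma 3.3.** Let $\alpha_1,\beta_1\le r<1$ and $|\omega|\le M$. Every normalized $\psi\in C_e(\omega)$ satisfies $(\psi,\psi)\le C(r,M)$.

*Proof.* We use the row model. Fix $x\in(\sqrt r,1)$. By (2.3), $c_n\le Cx^{2n}$ in both models. Call each of the following a *move*:

- adding an even number of boxes to one row;
- adding an even number of boxes to one column;
- an edge $\mathsf h_j$ with $m_{j+1}\le1$.

A move $\mu\to\rho$ satisfies $\psi(\rho)\le Cx^{|\rho|-|\mu|}\psi(\mu)$. For rows this is Lemma 3.2. For columns it is Lemma 3.2 in the column model, since at most two multiplicities change and $b_\rho/b_\mu$ is bounded. For the edges it follows from (2.1).

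Let $D$ be the side of the Durfee square of $\lambda$. We build $\lambda$ from $o_e$ in at most $4D$ moves. First fill rows $1,\dots,D$ in order. Then fill, in order, the parts of columns $1,\dots,D$ lying below row $D$.

When we start one of these lines, it contains at most one box. If it lacks an even number of boxes, fill it in one move. Otherwise, first add one box to it together with the first box of the next line, and then fill it. That box belongs to $\lambda$, because the total number of missing boxes is even.

For a row, the extra step is $\mathsf v_0$, or $\mathsf h_0$ with $m_1=1$. For column $j$, it is $\mathsf h_{j-1}$ with $m_j\le1$. In each case it is a move.

Thus $\psi(\lambda)\le C^{1+\sqrt{|\lambda|}}x^{|\lambda|}$. Both $1/b_\lambda$ for $|\lambda|=n$ and the number of partitions of $n$ are $e^{O(\sqrt n)}$, so the lemma follows. ∎

### 3.3. Inserting parameters

Let $\chi$ be positive of parity $e$, and let $x>0$ and $d\in\mathbb Z/2$. Define $N_x\chi$ of parity $e$ and $T^d_x\chi$ of parity $e+d$ by

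$$N_x\chi(\lambda)=\sum_\nu N(\lambda,\nu)x^{|\lambda|-|\nu|}\chi(\nu),\qquad T_x^d\chi(\lambda)=\sum_\nu T(\lambda,\nu)x^{|\lambda|-|\nu|}\chi(\nu).$$

The second sum may be $+\infty$. Put $J_x^d=T_x^dT_x^{d+1}$.

By (2.2), $N_x\chi(f)=\chi(f[X\oplus x\oplus(-x)])$. So $N_x$ is invertible on the space of all functionals, and it maps $C_e(\omega)$ into $C_e(\omega+2[x^2])$.

Let $\chi\in C_e(\omega)$. The series $\chi(G(z_1)\cdots G(z_r)f)$ converges absolutely when all $|z_i|^2a(\omega)<1$. Indeed, the Pieri rule produces diagrams with boundedly many rows, with polynomially bounded coefficients, and (3.3) applies. Therefore

$$\langle y_1,\dots,y_r\rangle\chi\,(f)=\chi\big(G(-1/y_1)\cdots G(-1/y_r)\,f[X\oplus y_1\oplus\dots\oplus y_r]\big)$$

is symmetric and holomorphic in the region $|y_i|^2>a(\omega)$.

For $x_1>\dots>x_r>\sqrt{a(\omega)}$ we have

$$T^{d_1}_{x_1}\cdots T^{d_r}_{x_r}\chi=\pm2^{-r}\sum_{\sigma\in\{\pm1\}^r}\prod_i\sigma_i^{d_i}\prod_{i<j}\Pi\Big(-\frac{\sigma_jx_j}{\sigma_ix_i}\Big)\,\langle\sigma_1x_1,\dots,\sigma_rx_r\rangle\chi,\tag{3.5}$$

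with a sign depending only on $e$ and the $d_i$. For $r=1$ this is (2.2), and the average over $\sigma$ selects the parity. The general case follows from $G(z)[X\oplus y]=\Pi(yz)G(z)$.

**Lemma 3.4.** If $x^2>a(\omega)$, then

$$T_x^d:C_e(\omega)\to C_{e+d}(\omega+[x^2]),\qquad J_x^d:C_e(\omega)\to C_{e+1}(\omega+2[x^2]).$$

These maps send nonzero elements to nonzero elements. They are continuous on the union of the cones with $|\omega|\le M$ and $a(\omega)\le a'<x^2$.

*Proof.* For $T_x^d$, use (3.5) with $r=1$.

For $J_x^d$, apply (3.5) to $T_y^dT_x^{d+1}\chi$ with $y>x$. The terms that are singular at $y=x$ add up to

$$\pm\tfrac14\,\Pi(x/y)\big(\langle y,-x\rangle-\langle-y,x\rangle\big)\chi.$$

The difference vanishes at $y=x$ by symmetry, so the simple pole cancels. Now let $y\downarrow x$ and use monotone convergence.

Nonvanishing follows from (3.2). Continuity follows from the uniformity in (3.3), together with Cauchy's formula in the case of $J_x^d$. ∎

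## 4. Removing a block

For a block of value $x^2$, size $k$ and mark $d$, define

$$S^d=\begin{cases}N_x^{(k-1)/2}\,T_x^d,&k\text{ odd},\\ N_x^{k/2-1}J_x^d,&k\text{ even},\ d\in\{0,1\},\\ N_x^{k/2},&k\text{ even},\ d=*.\end{cases}$$

Let $e(d)$ be the parity that $S^d$ sends to $e$.

**Theorem 4.1.** Let $a(\omega)=x^2>0$, and let $\omega'$ be $\omega$ with this block deleted. The map

$$\prod_dC_{e(d)}(\omega')\to C_e(\omega),\qquad(\chi_d)\mapsto\sum_dS^d\chi_d,$$

where $d$ runs over the allowed marks of the block, is a bijection.

*Proof.* By dilation we may take $x=1$, and we drop the subscript $x$. Let $k$ be the size of the block and let $\psi\in C_e(\omega)$.

**Step 1: removing one or two parameters.** We show that

$$\psi=N\chi+T^0\xi_0+T^1\xi_1,\tag{4.1}$$

where $\xi_d\in C_{e+d}(\omega-[1])$ and $\chi\in C_e(\omega-2[1])$, with $\chi=0$ if $k=1$.

Let $\operatorname{LIM}$ be a Banach limit in $n$. For $|\nu|\equiv e+d$, put

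$$\xi_d(\nu)=2\Pi(-1)\operatorname{LIM}\frac{\psi(2n+d,\nu)}{c_n}\ \ge0.$$

The sequence is bounded by (3.4). Since $c_{n+1}/c_n\to1$, shifting the first row by a fixed even number does not change the limit.

By Lemma 2.2, $\xi_d(f)$ is a fixed multiple of $\operatorname{LIM}\psi(H_{2n+d}f)/c_n$. The identity

$$H_m(p_{2j}f)=p_{2j}H_mf-H_{m+2j}f$$

then shows that $\xi_d\in C_{e+d}(\omega-[1])$.

Divide (3.1) by $c_n$ and split the sum over $\rho=(m,l,\nu)$ at $l=L$, where $L>\lambda_1$. Apply Lemma 3.1(a) to the finitely many terms with $l<L$. Apply Lemma 3.1(b) and (3.4) to the rest. This gives

$$\psi(\lambda)=\sum_{\mu_1<L}T(\lambda,\mu)(\xi_0+\xi_1)(\mu)+\sum_{\nu\subset\lambda}N(\lambda,\nu)\chi_L(\nu)+O\Big(\sum_{l\ge L}t^ll^{k-1}\Big),$$

where

$$\chi_L(\nu)=\operatorname{LIM}\frac1{c_n}\sum_{m+l=2n,\ l\ge L}U(\varnothing,(m,l))\,\psi(m,l,\nu).$$

The sequence defining $\chi_L(\nu)$ is bounded, by the same splitting of (3.1) with $\lambda=\nu$, since $N(\nu,\nu)=1$. As $L\to\infty$, the $\chi_L$ decrease to a positive functional $\chi$. We obtain (4.1), and the series in it converge.

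For $r<1$, Lemma 3.4 gives $T^d\xi_d^{[r]}\in C_e([1]+r^2(\omega-[1]))$. Letting $r\uparrow1$ shows that $T^d\xi_d\in C_e(\omega)$. Hence $N\chi\in C_e(\omega)$, and $\chi$ is an eigenfunctional for every $p_{2j}$.

If $\chi\ne0$, Lemma 2.1(a) gives $\chi\in C_e(\omega'')$ for some $\omega''$. Then $\omega=\omega''+2[1]$, and in particular $k\ge2$.

**Step 2: three divergences.** Let $\chi\ne0$ lie in some cone $C_{e'}(\omega'')$, and write $o=o_{e'}$. We claim that each of the following is infinite on some diagram:

$$\text{(i) }T^dN\chi,\qquad\text{(ii) }T^dT^d\chi,\qquad\text{(iii) }T^dJ^{d+1}\chi\ \text{ when }a(\omega'')<1.$$

By (3.2), $T^d\xi(\lambda)\ge\sum_{m\equiv d}\xi(m,\lambda)$. So it suffices to find $\lambda$ for which this last sum diverges.

(i) Let $o'=o_{e'+d}$. For $m\equiv d$ we have $N\chi(m,o')\ge N((m,o'),o)\chi(o)$. By Lemma 3.1(a), the right side tends to a positive multiple of $T(o,o')$, which is positive.

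(ii) By (3.2), $T^d\chi(m,o)\ge(b_{(m,o)}/b_o)\chi(o)$ for $m\equiv d$. This is bounded below by a positive constant.

(iii) Put $\xi=T^{d+1}T^d\chi$, and let $m\equiv d$ be large. Applying (3.2) twice shows that $\xi(m+1,m,o)$ is bounded below.

In either model, $(m,m-1,o)\to(m+1,m,o)$ is an edge $\mathsf h_j$ with $m_{j+1}=1$. By (2.1), $\xi(m,m-1,o)$ is bounded below as well.

The largest parameter of $\xi$ is $1$, with multiplicity $2$, so its eigenvalues satisfy $c_n=O(n)$. Lemma 3.2, applied to the second row, gives $\xi(m,l,o)\ge c/m$ with $c>0$, where $l\in\{1,2\}$ and $l\equiv d+1$. The sum over $m$ diverges.

**Step 3: surjectivity.** We use induction on $k$, the case $k=0$ being trivial. Apply the induction hypothesis to $\chi$, $\xi_0$ and $\xi_1$ in (4.1). The term $N\chi$ then has the required form.

Since $T^d\xi_d$ is finite, Step 2 restricts the summands of $\xi_d$.

- By (i), no nonzero summand begins with $N$.
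- By (ii), no nonzero summand begins with $T^d$. This includes those beginning with $J^d$.
- By (iii), no nonzero summand begins with $J^{d+1}$.

So $\xi_d=0$ if $k\ge3$. If $k=2$, then $\xi_d=T^{d+1}\chi_d$, and $T^d\xi_d=J^d\chi_d$. If $k=1$, then (4.1) already has the required form.

**Step 4: injectivity.** Since $N$ is injective, we may assume $k\le2$.

For $\xi\in C_{e'}(\omega'')$ and $|y|^2>a(\omega'')$,

$$(\langle y\rangle\xi)(H(z)f)=\Pi(yz)\,\xi\big(G(z)G(-1/y)f[X\oplus y\ominus z^{-1}]\big).$$

For $y>0$ it follows that

$$\lim_{z\to1/y}(1-yz)\,(T_y^d\xi)(H(z)f)=\pm\tfrac12b_\infty\Phi_{\omega''}(y^{-2})\,\xi(f).\tag{4.2}$$

If $k=1$, this recovers $\chi_0$ and $\chi_1$ from $\psi$, because they have different parities.

Let $k=2$, so that $\psi=N\chi_*+J^0\chi_0+J^1\chi_1$. Put

$$R\psi(f)=\lim_{z\to1}(1-z)^2\psi(H(z)f).$$

The function $N\chi_*(H(z)f)$ has at most a simple pole at $z=1$, so $RN\chi_*=0$.

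Next let $\xi=T^{d+1}\chi_d$. By (3.5) and the cancellation in Lemma 3.4, the function

$$(1-yz)(1-z)\,(T_y^d\xi)(H(z)f)$$

extends holomorphically to a neighbourhood of $(y,z)=(1,1)$. Its value there is $RJ^d\chi_d(f)$.

We compute this value along the curve $z=1/y$ with $y\downarrow1$, using (4.2). Since $\Phi_{\omega'+[1]}$ has a simple pole at $1$, we find that $RJ^d\chi_d$ is a fixed nonzero multiple of $T^{d+1}\chi_d$.

These two functionals have different parities for $d=0,1$, so $R\psi$ determines both. The case $k=1$ then recovers $\chi_0$ and $\chi_1$, and $\chi_*$ follows. ∎

## 5. Proof of Theorem A

From now on, values $\psi(\lambda)$ refer to the row model unless stated otherwise.

### 5.1. The faces

List the blocks of $\omega$ by decreasing value, putting an $\alpha$-block before a $\beta$-block of the same value. Let $\omega_n$ be $\omega$ with the first $n$ blocks deleted.

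Given a marking $\mathbf d$, let $S_n$ be the operator of the $n$th marked block, acting in its own model. Let $e=e_0,e_1,\dots$ be the parities such that $S_n$ sends $e_n$ to $e_{n-1}$. Define

$$C_e(\omega,\mathbf d)=\bigcap_nS_1\cdots S_n\,C_{e_n}(\omega_n).\tag{5.1}$$

Every $C_e(\omega)$ is nonzero. If there are finitely many parameters and $\gamma=0$, this follows from Theorem 4.1. In general, truncate $\alpha$ and $\beta$, replace the lost mass by many equal small $\alpha_i$, and take a limit point of normalized functionals.

By Theorem 4.1, $C_e(\omega)$ is the direct sum of the cones $S_1\cdots S_nC_{e_n}(\omega_n)$ over the markings of the first $n$ blocks. So these cones are faces, and each extreme ray lies in exactly one of them.

By Lemma 3.4, these faces are nonzero and have compact bases. For fixed $\mathbf d$ they decrease with $n$. So (5.1) is a nonzero closed face, and it contains an extreme ray by the Krein–Milman theorem. Together with Lemma 2.1, this proves part 1.

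By injectivity, $S_1\cdots S_n$ identifies $C_{e_n}(\omega_n,\mathbf d)$ with $C_e(\omega,\mathbf d)$. This is the assertion in part 3 about deleting finitely many blocks.

### 5.2. Removing neutral pairs

For a Thoma parameter $\eta$, let $\mathcal N_\eta$ act on functionals by the substitution $p_{2k}\mapsto p_{2k}+2\varphi_\eta(p_k)$, with the odd power sums fixed. In either model $N_x=\mathcal N_{[x^2]}$. Every $\mathcal N_\eta$ is a limit of products of such operators, so it preserves positivity.

In either model the substitution multiplies $G(z)$ by $\Phi_\eta(z^2)$. By (3.5), $\mathcal N_\eta$ therefore commutes, up to positive scalars, with the maps $T_x^d$ and $J_x^d$ of Lemma 3.4 whenever $x^2>a(\eta)$.

Write $S_n=\mathcal N_{\eta_n}\bar S_n$, where $\bar S_n$ is $T_x^d$, $J_x^d$ or the identity. Let $\bar\omega$ be obtained from $\omega$ by reducing the corresponding block sizes to $1$, $2$ or $0$. Let $\eta_{>m}$ be the union of the $\eta_n$ with $n>m$. We claim that

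$$\mathcal N_{\eta_{>0}}:C_e(\bar\omega,\mathbf d)\to C_e(\omega,\mathbf d)\quad\text{is a bijection.}\tag{5.2}$$

The commutation rule gives

$$S_m\mathcal N_{\eta_{>m}}=\text{const}\cdot\mathcal N_{\eta_{>m-1}}\bar S_m,$$

so the map is well defined. It is clearly injective.

For surjectivity, let $\psi=S_1\cdots S_m\psi_m$ for all $m$, and put $\bar\psi_m=\mathcal N_{\eta_{>m}}^{-1}\psi_m$. This is the limit as $n\to\infty$ of

$$(\mathcal N_{\eta_{m+1}}\cdots\mathcal N_{\eta_n})^{-1}\psi_m=\text{const}\cdot\bar S_{m+1}\cdots\bar S_n\psi_n,$$

with positive constants. So $\bar\psi_m$ is positive, and it has the required eigenvalues. The commutation rule gives $\bar\psi_{m-1}=\text{const}\cdot\bar S_m\bar\psi_m$. Hence $\bar\psi_0\in C_e(\bar\omega,\mathbf d)$, which proves (5.2).

### 5.3. Uniqueness in the sparse case

Let $(\omega,\mathbf d)$ be sparse. By (5.2) we may assume $\omega=\bar\omega$, dropping the condition $|\omega|=1$. Each $S_n$ is then a product of one or two operators $T^d_x$.

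If there are finitely many blocks, say $n$, then $\omega_n=0$. The face is then the ray spanned by $S_1\cdots S_n\delta_{e_n}$. With (3.5), this gives (1.2).

Suppose there are infinitely many blocks. Let $\psi^{(n)}$ be the normalization of $S_1\cdots S_n\delta_{e_n}$. We show that the face is spanned by

$$\lim_{n\to\infty}\psi^{(n)}.$$

Every limit point of $\psi^{(n)}$ lies in $C_e(\omega,\mathbf d)$. Indeed, fix $m$. Since $\gamma=0$, limit points of the normalizations of $S_{m+1}\cdots S_n\delta_{e_n}$ lie in $C_{e_m}(\omega_m)$. Moreover, $S_1\cdots S_m$ is continuous by Lemma 3.4.

The main point is the following minorization.

**Claim.** There are $c>0$ and an infinite set of indices $n$ such that $\psi-c\,\psi^{(n)}$ is positive for every normalized $\psi\in C_e(\omega,\mathbf d)$.

*Choice of $n$.* By (1.1), there is an integer $M$ such that $\sum_a\min(a/s,s/a)\le M$ for arbitrarily small $s$, where the sum now counts multiplicities. At most $2M$ parameters lie in $[s,2s]$.

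So, with $r=2^{-1/(4M+2)}$, there is $s'\in[s,2s]$ such that no parameter lies in $(rs',s'/r)$. The sum at $s'$ is at most $2M$. Let $n$ be the number of blocks of value greater than $s'$.

*Proof of the claim.* Write $\psi=S_1\cdots S_n\psi_n$ and $o=o_{e_n}$. The kernels are nonnegative, so on every diagram

$$\psi\ge\psi_n(o)\,S_1\cdots S_n\delta_{e_n}.\tag{5.3}$$

By the symmetry in (3.2), the adjoint of $T_x^d$ for the pairing is $T_{1/x}^d$. Put $\chi_n=S_n^*\cdots S_1^*\delta_e$. By Lemma 3.4, $\chi_n$ is a nonzero element of the cone whose parameters are the reciprocals of the parameters in the first $n$ blocks.

At $o_e$, the ratio of the left side of (5.3) to the right side is

$$\frac{(\delta_e,S_1\cdots S_n\psi_n)}{\psi_n(o)\,(\delta_e,S_1\cdots S_n\delta_{e_n})}=\frac{b_o\,(\chi_n,\psi_n)}{\chi_n(o)\psi_n(o)}.$$

This ratio is unchanged if we dilate $\chi_n$ by $\sqrt{s'}$ and $\psi_n$ by $1/\sqrt{s'}$. After these dilations, both functionals have all parameters at most $r$ and mass at most $2M/(1-t^2)$.

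By the Cauchy–Schwarz inequality and Lemma 3.3, the ratio is bounded in terms of $M$ and $t$ alone. This proves the claim.

Now let $\psi^\infty$ be a limit point of $\psi^{(n)}$ along these indices. Every normalized extreme element of the face dominates $c\,\psi^\infty$, and hence equals $\psi^\infty$. So the face is a single ray, and the whole sequence $\psi^{(n)}$ converges. This proves part 2.

### 5.4. Which parameters are sparse

Suppose $\gamma=0$ and $\alpha_i,\beta_i=O(\theta^i)$. Summing over all nonzero parameters $a$ gives

$$\int_0^L\sum_ae^{-|u+\log a|}\,du\le2\sum_a\min(1,ae^L)=O(L).$$

So (1.1) holds for every marking.

Give the simplex $\{|\omega|=1\}$ the topology of coordinatewise convergence of $\alpha$ and $\beta$. Put

$$\Sigma_s(\omega)=\gamma/s+\sum_aw_a\min(a/s,s/a),$$

with weight $w_a=1$ for the $\alpha_i$ and $w_a=1/(1-t^2)$ for the $\beta_j$. Then

$$\Sigma_s(\omega)=1/s-\sum_{a>s}w_a(a/s-s/a),$$

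so $\Sigma_s$ is continuous. The set $\bigcap_m\bigcup_{s<1/m}\{\Sigma_s<1\}$ is therefore a $G_\delta$. It is dense because it contains every $\omega$ with finitely many parameters and $\gamma=0$. Its points satisfy (1.1) for every marking.

### 5.5. The Plancherel part

By §§5.1–5.2, a face with finitely many charged blocks is isomorphic to $C_{e'}(0,0,\gamma)$. We show that for $\gamma>0$ the functional $\mathrm{Pl}=\mathcal N_{(0,0,\gamma/2)}\delta_{e'}$ is extreme in this cone.

Let $\psi\in C_{e'}(0,0,\gamma)$ be dominated by $\mathrm{Pl}$. Parseval's identity in degree $2n+e'$ reads

$$\sum_\lambda\psi(\lambda)^2/b_\lambda=\sum_\mu\psi(p_\mu)^2/z_\mu(\tau),\qquad z_\mu(\tau)=\prod_i\Big(\frac i{1-\tau^i}\Big)^{m_i(\mu)}m_i(\mu)!.$$

This sum is at most the corresponding sum for $\mathrm{Pl}$, in which only $\mu=(2^n)\cup o_{e'}$ contributes.

Let $\kappa$ have only odd parts and size $2j+e'$. The ratio of the term $\mu=(2^{n-j})\cup\kappa$ for $\psi$ to the sum for $\mathrm{Pl}$ is a positive constant times $\psi(p_\kappa)^2\,n!/(n-j)!$. Letting $n\to\infty$ gives $\psi(p_\kappa)=0$ for $j\ge1$. So $\psi$ is a multiple of $\mathrm{Pl}$.

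Finally, the embeddings of [CO3, Theorems 4.1 and 4.2] send $\varphi_\omega$ to a multiple of $\mathcal N_{\omega/2}\delta_e$, as their values on power sums show. This is the image of $\mathrm{Pl}$, or of $\delta_e$ when $\gamma=0$, under (5.2) with all blocks neutral. So it is extreme. This completes the proof of Theorem A. ∎

## 6. The law of large numbers and the Haar measure

A normalized $\psi\in\Psi_e$ defines a Markov chain $\lambda^{(n)}$ started at $o_e$. The probability of a step $\mu\to\lambda$ is $\psi(\lambda)/\psi(\mu)$ times the coefficient of $\tilde Q_\lambda$ in $p_2\tilde Q_\mu$. If $p_2^n\tilde Q_{o_e}=\sum_\lambda D_n(\lambda)\tilde Q_\lambda$, then $\lambda=\lambda^{(n)}$ has law $D_n(\lambda)\psi(\lambda)$.

Below, "with high probability" means outside an event of exponentially small probability. By the Borel–Cantelli lemma, such statements give almost sure ones.

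### Proof of Theorem B

**Upper bounds.** By (Q1), the expansion

$$p_2^n\tilde Q_{o_e}=\sum_\mu\dim(\mu)\,\pi(P_\mu(\cdot\,;t^2))\tilde Q_{o_e}$$

couples $\lambda$ with a diagram $\mu$ having the law in (Q4).

Triangularity with respect to monomial symmetric functions shows that $\lambda\le2\mu+o_e$ in dominance order. The map $\Omega$ sends the summand indexed by $\mu$ to a multiple of $\pi(P_{\mu'})\,p_1^e$, where $P_{\mu'}$ has Macdonald parameters $(t^2,0)$. So also $\lambda'\le2\mu'+o_e$.

By (Q4), with high probability

$$\lambda_1+\dots+\lambda_k\le2n(\alpha_1+\dots+\alpha_k+\varepsilon),$$

and likewise for the columns.

**Lower bounds.** Work in either model. Suppose that its $k$th parameter is positive and ends a block. Let $A$ be the total mass of its first $k$ parameters.

Since $\psi$ is extreme, repeated use of Theorem 4.1 in this model gives $\psi=W\chi$. Here $W$ is a product of operators $T_x^d$ and $N_x$ that inserts these $k$ parameters. Its nonnegative kernel couples $\lambda$ with a diagram $\nu$, whose conditional law is $W(\lambda,\nu)\chi(\nu)/\psi(\lambda)$.

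If $T(\lambda,\nu)\ne0$ then $\nu_i\ge\lambda_{i+1}$ for all $i$. If $N(\lambda,\nu)\ne0$ then $\nu_i\ge\lambda_{i+2}$ for all $i$. So in the coupling

$$\nu\supset(\lambda_{k+1},\lambda_{k+2},\dots).\tag{6.1}$$

We now tilt exponentially, as in [Go]. For $r>1$ close to $1$, Lemma 3.4 shows that $W\chi^{[r]}$ is finite and that its parameter has mass $A+r^2(1-A)$. Hence

$$\mathbb E\,r^{|\nu|}=C_r\big(A+r^2(1-A)\big)^n.$$

By Markov's inequality, with high probability

$$|\nu|\le2n(1-A+\varepsilon).\tag{6.2}$$

With (6.1), this gives $\lambda_1+\dots+\lambda_k\ge2n(A-\varepsilon)$.

So the partial sums have the right limits at the ends of blocks. The upper bounds then bound the first row of each block, and also the first row with parameter zero. Since the rows are nonincreasing, each row has the stated limit. The column model gives the statement for columns.

**Parities.** Assume $\beta=0$ and that the nonzero $\alpha_i$ are distinct. Fix $k$ with $\alpha_k>0$. The factorization $\psi=T^{d_1}_{x_1}\cdots T^{d_k}_{x_k}\psi_k$ couples $\lambda=\kappa^0$ with diagrams $\kappa^1,\dots,\kappa^k$ such that $T(\kappa^{j-1},\kappa^j)>0$.

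By (6.1), (6.2) and the first part of the theorem, with high probability

$$\kappa^j_i=2n\big(\alpha_{i+j}+O(\varepsilon)\big)\qquad\text{for }i+j\le k+1.$$

For small $\varepsilon$ this gives $\kappa_1^{j-1}>\kappa_1^j$.

Let $\bar\kappa$ denote $\kappa^{j-1}$ without its first row. The exact form of (2.4) in the row model shows that $T(\kappa^{j-1},\kappa^j)$ is a positive multiple of $U(\bar\kappa,\kappa^j)$. By (Q1), there is then a path of edges from $\bar\kappa$ to $\kappa^j$. We draw two conclusions.

First, $|\kappa^j|\equiv|\bar\kappa|$, and so $\kappa_1^{j-1}\equiv d_j$.

Second, along this path each row $i\le k-j$ stays far from its neighbours. By (2.1), such a row can grow only by two boxes at a time. So $\kappa_i^j\equiv\kappa_{i+1}^{j-1}$.

Together these give $\lambda_k\equiv\kappa_1^{k-1}\equiv d_k$. ∎

### Proof of Corollary C

Let $h_x$ be the specialization of $\Lambda$ at $(x,\tau x,\tau^2x,\dots)$. By [Mac, III.2, Example 1], $h_x(\lambda)=x^{|\lambda|}t^{n(\lambda)}$. Let $h_x^e$ be its part of parity $e$.

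For $x^2=1-t^2$, (2.1) gives the transition probabilities

$$t^{2\mu'_{j+1}}(1-t)(1-\tau^{m_j})\quad\text{for }\mathsf h_j,\qquad t^{2\mu'_{j+1}+1}(1-\tau^{m_j})(1-\tau^{m_j-1})\quad\text{for }\mathsf v_j.$$

These are the transition probabilities of the Jordan type when a nilpotent skew-Hermitian matrix is bordered by a uniformly random row and column (see [CO1, §§8–9]). So $h_x^e$ corresponds to the Haar measure.

It lies in $C_e(\omega)$ with $\alpha_i=(1-t^2)t^{2i-2}$ and $\beta=\gamma=0$. By Theorem A, the extreme rays of this face are indexed by $\{0,1\}^{\mathbb N}$.

We have

$$\langle x\rangle h_{\tau x}=\prod_{i\ge1}\Pi(-\tau^i)\,h_x=\frac{h_x}{1-t}.$$

Since $\epsilon=(-1)^{|\nu|}$ in the row model, this says that

$$h_x^e=(1-t)\big(T_x^0h_{tx}^e+T_x^1h_{tx}^{e+1}\big).$$

Iterating gives the decomposition of $h_x^e$ according to its first $n$ marks. By Lemma 3.4, all $2^n$ summands are nonzero. So the mixing measure has full support. ∎

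## References

- [ASW] M. Aissen, I. J. Schoenberg, A. Whitney, *On the generating functions of totally positive sequences I*, J. Analyse Math. 2 (1952).
- [BP] A. Bufetov, L. Petrov, *Law of large numbers for infinite random matrices over a finite field*, arXiv:1402.1772.
- [CO1] C. Cuenca, G. Olshanski, *Infinite-dimensional groups over finite fields and Hall–Littlewood symmetric functions*, Adv. Math. 395 (2022), 108087.
- [CO2] C. Cuenca, G. Olshanski, *Mackey-type identity for invariant functions on Lie algebras of finite unitary groups and an application*, arXiv:2206.07320.
- [CO3] C. Cuenca, G. Olshanski, *Hall–Littlewood-positive harmonic functionals on the algebra of symmetric functions*, arXiv:2604.04824.
- [Go] V. Gorin, *A law of large numbers for Macdonald coherent measures*, arXiv:2609.14217.
- [Hi] Y. Hironaka, *Spherical functions and local densities on hermitian forms*, J. Math. Soc. Japan 51 (1999), 553–581.
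- [Ji] N. Jing, *Vertex operators and Hall–Littlewood symmetric functions*, Adv. Math. 87 (1991).
- [Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [Mat] K. Matveev, *Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture*, Ann. of Math. 189 (2019); arXiv:1711.06939.
- [SV1] J. Shen, R. Van Peski, *Non-Archimedean GUE corners and Hecke modules*, arXiv:2412.05999.
- [SV2] J. Shen, R. Van Peski, *Groups with pairings, Hall modules, and Hall–Littlewood polynomials*, arXiv:2504.12405.
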